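\documentclass[11pt,a4paper]{amsart}
\usepackage[centering, margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\slzr}{\SL_2(\Z) \backslash \SL_2(\R)}

\begin{document}

\title[From Subconvexity to Effective Quantum Unique Ergodicity]{A Short Passage from Subconvexity to Effective Quantum Unique Ergodicity on $\slzr$}
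\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisain, Humphries, Mandelshtam, Walsh, and Wang showed that subconvexity for certain triple product $L$-functions forces the microlocal lifts of Hecke--Maa\ss{} cusp forms to equidistribute with a power saving. Nelson later gave a second proof, based on local Rankin--Selberg theory. We give a more elementary proof, with the original hypotheses and the original error term. The archimedean integral in the Watson--Ichino formula is estimated by the triangle inequality, using a pointwise bound for matrix coefficients that follows from one substitution and one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum Ergodicity}

A central expectation in quantum chaos is that Laplacian eigenfunctions of large eigenvalue spread out evenly whenever the geodesic flow is chaotic. One can ask for this in \emph{physical space}, namely the manifold itself, or in \emph{phase space}, namely its cosphere bundle, where an eigenfunction is represented by a distribution called its \emph{microlocal lift}. On a compact manifold with ergodic geodesic flow, almost all of these lifts equidistribute, by work of Shnirelman \cite{Shn74}, Colin de Verdi\`{e}re \cite{Col85}, and Zelditch \cite{Zel87}. The \emph{quantum unique ergodicity} (QUE) conjecture of Rudnick and Sarnak \cite{RS94} predicts that in negative curvature there are no exceptions.

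\subsection{Quantum Unique Ergodicity for the Modular Surface}

The phase space of the modular surface is $X \coloneqq \slzr$, which carries the Liouville measure $\omega$ of total mass $\frac{\pi}{3}$. Let $(\ph_j)_{j \geq 1}$ be an orthonormal basis of real-valued Hecke--Maa\ss{} cusp forms, each even or odd, with Laplacian eigenvalues $\lambda_j = \frac{1}{4} + r_j^2$. Raising and lowering $\ph_j$ produces a unit vector $\Phi_{j,k} \in L^2(X)$ of weight $2k$ for each $k \in \Z$; see Section \ref{sec:forms}. Following Zelditch \cite{Zel91}, the microlocal lift of $\ph_j$ is\footnote{The constant is printed as $\frac{3}{\pi}$ in \cite{BHMWW24}. When $\|\ph_j\| = 1$, the main term stated there requires $\frac{\pi}{3}$, which gives $\omega_j$ and $\omega$ the same total mass. The constant plays no role in the error term.}
\begin{equation}
\label{eqn:lift}
\omega_j(a) \coloneqq \frac{\pi}{3} \sum_{k \in \Z} \int_X \Phi_{j,0} \ol{\Phi_{j,k}} \, a \dd\omega.
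\end{equation}
We write $C_{c,K}^{\infty}(X)$ for the span of the smooth compactly supported functions of weight $2k$, $k \in \Z$.

Lindenstrauss \cite{Lin06} and Soundararajan \cite{Sou10} proved that $\omega_j$ converges to $\omega$. In physical space, a logarithmic rate has recently been obtained, independently, by Huang \cite{Hua26}, Thorner \cite{Tho26}, and Zenz \cite{Zen26}, while Watson \cite{Wat08} showed that a power saving would follow from subconvexity. Our subject is the phase space form of Watson's implication.

\subsection{Results}

We give a new proof of the following theorem.

\begin{theorem}[{Bisain--Humphries--Mandelshtam--Walsh--Wang \cite[Theorem 1.1]{BHMWW24}}]
\label{thm:main}
Let $\delta, A > 0$. Assume that
\begin{align}
\label{eqn:sub1}
L\left(\half, \ad \ph_j \otimes \ph_n\right) & \ll \lambda_j^{\frac{1}{2} - 2\delta} \lambda_n^A, \\
\label{eqn:sub2}
L\left(\half + it, \ad \ph_j\right) & \ll \lambda_j^{\frac{1}{4} - \delta} (1 + |t|)^A, \\
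\label{eqn:sub3}
L\left(\half, \ad \ph_j \otimes F\right) & \ll_F \lambda_j^{\frac{1}{2} - 2\delta}
\end{align}
for all $j,n \geq 1$, all $t \in \R$, and all holomorphic Hecke cusp forms $F$ on $\SL_2(\Z)$. Then every $a \in C_{c,K}^{\infty}(X)$ satisfies
\begin{equation}
\label{eqn:main}
\omega_j(a) - \int_X a \dd\omega \ll_a \lambda_j^{-\delta} \log \lambda_j.
\end{equation}
Under the generalized Lindel\"{o}f hypothesis, the left-hand side is $O_{a,\e}(\lambda_j^{-1/4 + \e})$.
\end{theorem}

\begin{remark}
\label{rem:smooth}
If the implied constant in \eqref{eqn:sub3} grows at most polynomially with the weight of $F$, our proof gives \eqref{eqn:main} for every $a \in C_c^{\infty}(X)$. The extension to such test functions is due to Nelson \cite{Nel25}.
\end{remark}

We know of two earlier proofs. Both begin, as ours does, with the spectral expansion of $a$ and the Watson--Ichino formula \cite{Ich08,Wat08}. The work then lies in showing that a certain archimedean integral is $O(r_j^{-1})$.

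In \cite{BHMWW24}, this integral is converted into an integral of Whittaker functions by an identity of Michel and Venkatesh \cite[Lemma 3.4.2]{MV10}. The result is evaluated case by case, using a ${}_4F_3$ formula of Jakobson \cite{Jak97} and Laguerre polynomials, and is estimated with Stirling's formula. Nelson \cite{Nel25} avoids exact evaluations. He reduces to a spherical vector in a complementary series by means of the bounds of Cowling, Haagerup, and Howe \cite{CHH88}, and then applies the Michel--Venkatesh identity. He bounds the resulting local Rankin--Selberg integrals using their functional equation, Stirling's formula, and the Phragm\'{e}n--Lindel\"{o}f principle.

We estimate the archimedean integral as it stands, by bounding its integrand pointwise. This step uses no hypergeometric identity, no local functional equation, no complex interpolation, and no gamma function. The local estimate that we obtain is less precise than that of \cite{BHMWW24} in the eigenvalue of the test function, and it is far less general than that of \cite{Nel25}, which covers all local fields and is uniform in the weight. Neither difference affects Theorem \ref{thm:main}.

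\section{Proof Outline}

For a unit vector $\Phi \in L^2(X)$, let $m_{\Phi}(g) \coloneqq \langle g \Phi, \Phi \rangle$ be its matrix coefficient on $G \coloneqq \PGL_2(\R)$, and abbreviate $m_{\Phi_{j,k}}$ to $m_{j,k}$. It is enough to bound $\omega_j(\Psi)$ when $\Psi$ is a cusp form or an Eisenstein series of weight $2k$. In either case, $|\omega_j(\Psi)|^2$ is a ratio of $L$-functions multiplied by
\begin{equation}
\label{eqn:Idef}
I_{j,k}(h) \coloneqq \int_G m_{j,0}(g) \ol{m_{j,k}(g)} h(g) \dd g
\end{equation}
for a function $h$ that does not depend on $j$.
\begin{itemize}
\item For an Eisenstein series, $h$ is the power function from which the series is built, and the identity follows from unfolding and Parseval's formula on $\R$.
\item For a cusp form, whether Maa\ss{} or holomorphic, $h = m_{\Psi}$, and the identity is the Watson--Ichino formula.
\end{itemize}
In Appendix \ref{sec:appendix}, we show that
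\[m_{j,k}(g) \ll \frac{1 + |k|}{\sqrt{r_j \sinh \rho(g)}},\]
where $\rho(g)$ is the radial coordinate of $g$. Two such factors occur in \eqref{eqn:Idef}. Together they supply the required $r_j^{-1}$ and cancel the density $\sinh \rho$ of the Haar measure. What remains is a convergent integral of $|h|$ that is independent of $j$.

The pointwise bound is of a classical kind. For $k = 0$, its proof passes through the Mehler--Dirichlet integral for the conical function, and the bound is the hyperbolic counterpart of the Stieltjes--Bernstein inequality for Legendre polynomials \cite[Section 7.3]{Sze75}; for Mehler-type integrals in greater generality, see \cite{Koo75}. At nonarchimedean places, Hu \cite{Hu18} has likewise bounded local triple product integrals by working directly with matrix coefficients. The use of Parseval's formula in the Eisenstein case is a special case of the argument of \cite[Lemma 3.4.2]{MV10}, and we write it out in full.

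\section{Preliminaries}

The material in this section is standard; see \cite[Chapter 2]{Bum97}, \cite[Section 4]{DFI02}, and \cite[Section 2]{BH08}. Implied constants may depend on $\delta$, on $A$, and on the implied constants in \eqref{eqn:sub1} and \eqref{eqn:sub2}.

\subsection{Coordinates and Measures}

We identify $X$ with $\PGL_2(\Z) \backslash G$, so that $G$ acts unitarily on $L^2(X)$ by right translation. Each element of $G$ is uniquely of the form $g_z \kappa_{\theta}$, where
\[g_z \coloneqq \begin{pmatrix} y & x \\ 0 & 1 \end{pmatrix}, \quad z = x + iy \in \C \setminus \R, \qquad \kappa_{\theta} \coloneqq \begin{pmatrix} \cos\theta & \sin\theta \\ -\sin\theta & \cos\theta \end{pmatrix}, \quad \theta \in \R/\pi\Z.\]
If $g$ is represented by a matrix with bottom row $(c,d)$, then
\begin{equation}
\label{eqn:Iwasawa}
y = \frac{\det g}{c^2 + d^2}, \qquad \tan\theta = -\frac{c}{d}.
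\end{equation}
The Haar measure $\mathrm{d}g \coloneqq \frac{\mathrm{d}x \dd y \dd\theta}{\pi y^2}$ induces $\omega$ on $X$. A function $\Phi$ has \emph{weight $2k$} if $\Phi(g\kappa_{\theta}) = e^{2ki\theta} \Phi(g)$. The basic example on $G$ is the power function
\[h_{k,s}(g_z \kappa_{\theta}) \coloneqq |y|^s e^{2ki\theta}.\]

Let $K$ be the group of rotations $\kappa_{\theta}$. Each $g \in G$ lies in $K \diag(\pm e^{\rho},1) K$ for a unique $\rho = \rho(g) \geq 0$. The number $\rho(g_z)$ is the hyperbolic distance from $i$ to $x + i|y|$, so that
\begin{equation}
\label{eqn:sinh}
\sinh \rho(g_z) = \frac{|z^2 + 1|}{2|y|}.
\end{equation}
For nonnegative bi-$K$-invariant $f$, geodesic polar coordinates give
\begin{equation}
\label{eqn:polar}
\int_G f(g) \dd g = 2\pi \sum_{\pm} \int_0^{\infty} f(\diag(\pm e^{\rho},1)) \sinh\rho \dd\rho.
\end{equation}
If $\Phi \in L^2(X)$ is a unit vector of weight $2k$, then $|m_{\Phi}|$ is bi-$K$-invariant and at most $1$.

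\subsection{Automorphic Forms}
\label{sec:forms}

We use the Casimir operator $\Omega \coloneqq -y^2(\partial_x^2 + \partial_y^2) + y \partial_x \partial_{\theta}$, the raising operator $R \coloneqq e^{2i\theta}(iy \partial_x + y \partial_y - \frac{i}{2} \partial_{\theta})$, and the lowering operator $\ol{R}$. Besides the constants, three families of eigenfunctions $\Psi$ of $\Omega$ occur in weight $2k$. We denote the eigenvalue by $\nu_{\Psi}$.
\begin{itemize}
\item The \emph{shifted Hecke--Maa\ss{} cusp forms} are defined by $\Phi_{j,0} \coloneqq \ph_j$ and, for $k \geq 0$,
\[\Phi_{j,k + 1} \coloneqq \frac{R \Phi_{j,k}}{\frac{1}{2} + k + ir_j}, \qquad \Phi_{j,-k - 1} \coloneqq \frac{\ol{R} \Phi_{j,-k}}{\frac{1}{2} + k + ir_j}.\]
They are unit vectors with eigenvalue $\lambda_j$. For $\SL_2(\Z)$, each $r_j$ is real, and $r_j > 1$. Up to a twist by $\sgn \circ \det$, the representation generated by $\ph_j$ is the unitary principal series with orthonormal basis $(h_{k,1/2 + ir_j})_{k \in \Z}$, the inner product being the average over $K$. Its weight spaces are one-dimensional, whence
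\begin{equation}
\label{eqn:principal}
|m_{j,k}(g)| = \frac{1}{\pi} \left| \int_{-\pi/2}^{\pi/2} h_{k,\frac{1}{2} + ir_j}(\kappa_{\theta} g) e^{-2ki\theta} \dd\theta \right|.
\end{equation}
\item A holomorphic Hecke cusp form $F$ of weight $2\ell$ generates a discrete series representation of $G$, with eigenvalue $\ell(1 - \ell)$. It has an orthonormal basis of \emph{shifted holomorphic and antiholomorphic cusp forms} $\Psi_{F,k}$ of weight $2k$, where $|k| \geq \ell$. Its matrix coefficients are square-integrable, and Bargmann's orthogonality relations \cite{Bar47} give
\begin{equation}
\label{eqn:discrete}
\int_G |m_{\Psi_{F,k}}(g)|^2 \dd g = \frac{4\pi}{2\ell - 1}.
\end{equation}
\item The \emph{Eisenstein series} is defined for $g \in \SL_2(\R)$ and $\Re(s) > 1$ by
\[E_{k,s}(g) \coloneqq \sum_{\gamma \in \Gamma_{\infty} \backslash \SL_2(\Z)} h_{k,s}(\gamma g),\]
where $\Gamma_{\infty}$ is the upper triangular subgroup. It continues meromorphically in $s$, with moderate growth and with no pole on the line $\Re(s) = \frac{1}{2}$. Its eigenvalue is $s(1 - s)$.
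\end{itemize}
For each of these functions $\Psi$, only the $k$-th term of \eqref{eqn:lift} survives in $\omega_j(\Psi)$, and the integral converges because cusp forms decay rapidly.

\subsection{Spectral Decomposition}

Let $\int_{(k)} \cdots \dd\Psi$ denote the sum over all the cusp forms $\Psi = \Phi_{n,k}$ and $\Psi = \Psi_{F,k}$ of weight $2k$, plus the integral over $\Psi = E_{k,1/2 + it}$, $t \in \R$, with respect to $\frac{\mathrm{d}t}{4\pi}$. For smooth rapidly decaying functions $a,b$ of weight $2k$ on $X$, the spectral theorem states that
\begin{equation}
\label{eqn:spectral}
\langle a,b \rangle = \frac{3}{\pi} \langle a,1 \rangle \langle 1,b \rangle + \int_{(k)} \langle a,\Psi \rangle \langle \Psi,b \rangle \dd\Psi.
\end{equation}
There are $O(T)$ eigenvalues $\lambda_n \leq T$ and $O(\ell)$ forms $F$ of weight $2\ell$. Thus, uniformly in $k$,
\begin{equation}
\label{eqn:Weyl}
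\int_{(k)} (1 + |\nu_{\Psi}|)^{-4} \dd\Psi \ll 1.
\end{equation}

\subsection{Fourier Expansions}

The following facts are needed only in Section \ref{sec:Eis}; they are recorded in \cite[Sections 2.1 and 2.2]{BH08}. Let $\lambda_j(n)$ be the Hecke eigenvalues of $\ph_j$, and let $e(x) \coloneqq e^{2\pi ix}$. There are functions $W_{j,k}$ on $\R^{\times}$, which decay rapidly at infinity and are $O_{j,k,\e}(|\xi|^{1/2 - \e})$ as $\xi \to 0$, such that
\begin{align}
\label{eqn:Fourier}
\Phi_{j,k}(g_z) & = \sqrt{\frac{\pi}{2 L(1,\ad \ph_j)}} \sum_{n \neq 0} \frac{\lambda_j(|n|)}{\sqrt{|n|}} W_{j,k}(ny) e(nx), \\
\label{eqn:Kirillov}
m_{j,k}(g_z) & = \int_{\R} W_{j,k}(y\xi) \ol{W_{j,k}(\xi)} e(x\xi) \, \frac{\mathrm{d}\xi}{|\xi|}.
\end{align}
The second identity expresses the unitarity of the Kirillov model. We never need a formula for $W_{j,k}$, and its decay serves only to justify convergence.

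\subsection{\texorpdfstring{$L$}{L}-Functions}

All $L$-functions are written without their archimedean factors. Let $\phi$ be a Maa\ss{} or holomorphic Hecke cusp form with Casimir eigenvalue $\nu$. A comparison of Euler products gives
\begin{equation}
\label{eqn:factor}
\sum_{n = 1}^{\infty} \frac{\lambda_j(n)^2}{n^s} = \frac{\zeta(s) L(s,\ad \ph_j)}{\zeta(2s)}, \qquad L(s,\ph_j \otimes \ph_j \otimes \phi) = L(s,\phi) L(s,\ad \ph_j \otimes \phi).
\end{equation}
We also have the unconditional bounds
\begin{equation}
\label{eqn:Lbounds}
\frac{1}{L(1,\ad \ph_j)} \ll \log \lambda_j, \qquad \frac{L(\frac{1}{2},\phi)}{L(1,\ad \phi)} \ll 1 + |\nu|, \qquad \frac{\zeta(\frac{1}{2} + it)}{\zeta(1 + 2it)} \ll 1 + |t|.
\end{equation}
These follow from the estimate $L(1,\ad \phi) \gg 1/\log(2 + |\nu|)$ of \cite{GHL94}, the convexity bound, and the classical lower bound for $\zeta$ on the line $\Re(s) = 1$; see \cite[Chapter 5]{IK04}.

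\section{Eisenstein Series Computation}
\label{sec:Eis}

We first express the contribution of an Eisenstein series in terms of the integral \eqref{eqn:Idef}.

\begin{lemma}
\label{lem:Eis}
For $k \in \Z$ and $\Re(s) = \frac{1}{2}$, we have
\[|\omega_j(E_{k,s})|^2 = \frac{\pi^4}{36} \left| \frac{\zeta(s) L(s,\ad \ph_j)}{\zeta(2s) L(1,\ad \ph_j)} \right|^2 I_{j,k}(h_{k,s}).\]
\end{lemma}

\begin{proof}
Put $f \coloneqq W_{j,0} \ol{W_{j,k}}$ and $Z(s) \coloneqq \int_{\R} f(\xi) |\xi|^{s - 2} \dd\xi$. This integral converges absolutely and is holomorphic for $\Re(s) > 0$. For $\Re(s) > 1$, unfolding and then inserting \eqref{eqn:Fourier} and \eqref{eqn:factor} gives
\[\omega_j(E_{k,s}) = \frac{\pi}{3} \int_0^{\infty} \int_0^1 \Phi_{j,0}(g_z) \ol{\Phi_{j,k}(g_z)} y^{s - 2} \dd x \dd y = \frac{\pi^2}{6} \frac{\zeta(s) L(s,\ad \ph_j)}{\zeta(2s) L(1,\ad \ph_j)} Z(s).\]
By analytic continuation, the outer terms also agree for $\Re(s) = \frac{1}{2}$. It remains to show that $|Z(s)|^2 = I_{j,k}(h_{k,s})$ on this line.

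For fixed $y$, \eqref{eqn:Kirillov} presents $x \mapsto m_{j,k}(g_z)$ as the Fourier transform of a function in $L^1(\R) \cap L^2(\R)$. By Parseval's formula,
\[\int_{\R} m_{j,0}(g_z) \ol{m_{j,k}(g_z)} \dd x = \int_{\R} f(y\xi) \ol{f(\xi)} \, \frac{\mathrm{d}\xi}{\xi^2}.\]
The integral $I_{j,k}(h_{k,s})$ converges absolutely by Corollary \ref{cor:I}, and its integrand does not depend on $\theta$. Hence
\[I_{j,k}(h_{k,s}) = \int_{\R} \int_{\R} f(y\xi) \ol{f(\xi)} |y|^{s - 2} \, \frac{\mathrm{d}\xi}{\xi^2} \dd y = Z(s) \int_{\R} \ol{f(\xi)} |\xi|^{-1 - s} \dd\xi = |Z(s)|^2.\]
Here we substituted $y \mapsto y/\xi$, which also shows that the double integral converges absolutely, and we used $-1 - s = \ol{s} - 2$.
\end{proof}

\begin{theorem}
\label{thm:Eis}
Assume \eqref{eqn:sub2}. For $k \in \Z$ and $t \in \R$, we have
\[\omega_j\big(E_{k,\frac{1}{2} + it}\big) \ll (1 + |k|) (1 + |t|)^{A + 1} \lambda_j^{-\delta} \log \lambda_j.\]
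\end{theorem}

\begin{proof}
In Lemma \ref{lem:Eis}, the squared ratio of $L$-functions is $O((1 + |t|)^{2A + 2} \lambda_j^{1/2 - 2\delta} (\log \lambda_j)^2)$ by \eqref{eqn:sub2} and \eqref{eqn:Lbounds}. The integral is $O((1 + |k|)^2 \lambda_j^{-1/2})$ by Corollary \ref{cor:I}.
\end{proof}

\section{Cusp Form Computation}

For cusp forms, the role of Lemma \ref{lem:Eis} is played by the triple product formula. We use it with the archimedean integral left unevaluated.

\begin{theorem}[{Watson--Ichino formula \cite[Theorem 1.1]{Ich08}}]
\label{thm:Ichino}
There is an absolute constant $C > 0$ with the following property. For $i \in \{1,2,3\}$, let $\phi_i$ be a Maa\ss{} or holomorphic Hecke cusp form on $\SL_2(\Z)$, and let $\Phi_i \in L^2(X)$ be a $K$-finite unit vector in the representation of $G$ that it generates. Then
\[\left| \int_X \Phi_1 \Phi_2 \Phi_3 \dd\omega \right|^2 = C \frac{L(\frac{1}{2}, \phi_1 \otimes \phi_2 \otimes \phi_3)}{\prod_{i = 1}^{3} L(1,\ad \phi_i)} \int_G m_{\Phi_1}(g) m_{\Phi_2}(g) m_{\Phi_3}(g) \dd g.\]
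\end{theorem}

Ichino's statement involves completed $L$-functions and a normalized local integral at each place. In level one, the local integrals at the primes equal $1$, and the archimedean $L$-factors cancel against those in the normalization of the remaining integral. This leaves the formula above; compare \cite[Section 1.2]{Nel25}.

Only finitely many $F$ have weight at most $2|k|$. We let $B_k \geq 1$ be an implied constant in \eqref{eqn:sub3} that is valid for all of them.

\begin{theorem}
\label{thm:cusp}
Assume \eqref{eqn:sub1} and \eqref{eqn:sub3}. If $\Psi$ is one of the cusp forms $\Phi_{n,k}$ or $\Psi_{F,k}$, then
\begin{equation}
\label{eqn:Psibound}
\omega_j(\Psi) \ll B_k (1 + |k|) (1 + |\nu_{\Psi}|)^{\frac{A + 1}{2}} \lambda_j^{-\delta} \log \lambda_j.
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi$ be the Hecke cusp form from which $\Psi$ arises. Since $\ph_j$ is real-valued, $\ol{\Phi_{j,k}}$ lies in the representation generated by $\ph_j$, and its matrix coefficient is $\ol{m_{j,k}}$. Theorem \ref{thm:Ichino} and \eqref{eqn:factor} therefore give
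\[|\omega_j(\Psi)|^2 = \frac{\pi^2 C}{9} \cdot \frac{L(\frac{1}{2},\phi)}{L(1,\ad \phi)} \cdot \frac{L(\frac{1}{2},\ad \ph_j \otimes \phi)}{L(1,\ad \ph_j)^2} \cdot I_{j,k}(m_{\Psi}).\]
By \eqref{eqn:Lbounds} together with \eqref{eqn:sub1} or \eqref{eqn:sub3}, the product of the two ratios of $L$-functions is $O(B_k (1 + |\nu_{\Psi}|)^{A + 1} \lambda_j^{1/2 - 2\delta} (\log \lambda_j)^2)$. The integral is $O((1 + |k|)^2 \lambda_j^{-1/2})$ by Corollary \ref{cor:I}.
\end{proof}

\section{Assembling the Estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By linearity, we may suppose that $a$ has weight $2k$. We apply \eqref{eqn:spectral} with $b = \frac{\pi}{3} \ol{\Phi_{j,0}} \Phi_{j,k}$. The first term on the right is $\int_X a \dd\omega$, since $\langle 1,b \rangle = \frac{\pi}{3}$ if $k = 0$, while $\langle a,1 \rangle = 0$ if $k \neq 0$. Thus
\[\omega_j(a) - \int_X a \dd\omega = \int_{(k)} \langle a,\Psi \rangle \, \omega_j(\Psi) \dd\Psi.\]
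By Theorems \ref{thm:Eis} and \ref{thm:cusp}, the bound \eqref{eqn:Psibound} holds for every $\Psi$ that occurs here, cuspidal or not. Fix an integer $N \geq \frac{A + 5}{4}$. As $a$ is compactly supported, integration by parts gives $\langle a,\Psi \rangle = (1 + \nu_{\Psi}^2)^{-N} \langle (1 + \Omega^2)^N a,\Psi \rangle$, so that
\[\langle a,\Psi \rangle \, \omega_j(\Psi) \ll B_k (1 + |k|) \frac{|\langle (1 + \Omega^2)^N a,\Psi \rangle|}{(1 + |\nu_{\Psi}|)^2} \lambda_j^{-\delta} \log \lambda_j.\]
The Cauchy--Schwarz inequality, \eqref{eqn:spectral}, and \eqref{eqn:Weyl} now yield
\begin{equation}
\label{eqn:Sobolev}
\omega_j(a) - \int_X a \dd\omega \ll B_k (1 + |k|) \left\| (1 + \Omega^2)^N a \right\|_{L^2(X)} \lambda_j^{-\delta} \log \lambda_j,
\end{equation}
with an implied constant independent of $a$, $j$, and $k$. This proves \eqref{eqn:main}. The generalized Lindel\"{o}f hypothesis implies \eqref{eqn:sub1}, \eqref{eqn:sub2}, and \eqref{eqn:sub3} for every positive $\delta < \frac{1}{4}$, which gives the last assertion.
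\end{proof}

\begin{remark}
To verify Remark \ref{rem:smooth}, decompose $a \in C_c^{\infty}(X)$ into its components $a_k$ of weight $2k$. Since $\Omega$ commutes with $K$, integration by parts in $\theta$ shows that $\|(1 + \Omega^2)^N a_k\|_{L^2(X)}$ decays faster than any power of $|k|$. If $B_k$ grows at most polynomially, we may therefore apply \eqref{eqn:Sobolev} to each $a_k$ and sum over $k \in \Z$.
\end{remark}

\appendix

\section{Matrix Coefficient Computations}
\label{sec:appendix}

This appendix relies only on \eqref{eqn:Iwasawa}--\eqref{eqn:discrete}, and all of its implied constants are absolute.

\subsection{The Pointwise Bound}

\begin{lemma}
\label{lem:pointwise}
For $j \geq 1$, $k \in \Z$, and $g \in G$ with $\rho(g) > 0$, we have
\[m_{j,k}(g) \ll \frac{1 + |k|}{\sqrt{r_j \sinh \rho(g)}}.\]
\end{lemma}

\begin{proof}
Write $r = r_j$. We may take $g = \diag(\pm e^{\rho},1)$. By \eqref{eqn:Iwasawa}, for $|\theta| < \frac{\pi}{2}$ the element $\kappa_{\theta} g$ has $|y| = e^{-u}$ and angle $\pm\vartheta$, where
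\[e^u = e^{\rho} \sin^2\theta + e^{-\rho} \cos^2\theta = \cosh\rho - \sinh\rho \cos 2\theta, \qquad \vartheta = \arctan(e^{\rho} \tan\theta).\]
As functions of $\theta$, $u$ is even and $\vartheta$ is odd. Thus \eqref{eqn:principal} becomes
\[|m_{j,k}(g)| = \frac{2}{\pi} \left| \int_0^{\pi/2} \cos(2k(\vartheta \mp \theta)) e^{-\frac{u}{2} - iru} \dd\theta \right|.\]
As $\theta$ increases from $0$ to $\frac{\pi}{2}$, so does $\vartheta$, while $u$ increases from $-\rho$ to $\rho$. We take $u$ as the variable of integration. Since $e^u \dd u = 2 \sinh\rho \sin 2\theta \dd\theta$ and
\[(\sinh\rho \sin 2\theta)^2 = \sinh^2\rho - (\cosh\rho - e^u)^2 = 2e^u (\cosh\rho - \cosh u),\]
we obtain
\begin{equation}
\label{eqn:Mehler}
|m_{j,k}(g)| = \frac{1}{\pi\sqrt{2}} \left| \int_{-\rho}^{\rho} c(u) w(u) e^{-iru} \dd u \right|, \qquad w(u) \coloneqq \frac{1}{\sqrt{\cosh\rho - \cosh u}},
\end{equation}
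where $c(u) \coloneqq \cos(2k(\vartheta \mp \theta))$. The function $c$ is bounded by $1$. Its total variation is at most $2\pi|k|$, because $\theta$ and $\vartheta$ are monotone in $u$.

To bound $w$, put $v \coloneqq \rho - |u| \in (0,\rho]$. As $\coth\rho \leq \coth v$, the addition formula for $\cosh$ gives
\begin{equation}
\label{eqn:w}
\frac{\cosh\rho - \cosh u}{\sinh\rho} = \sinh v - (\cosh v - 1) \coth\rho \geq \sinh v - (\cosh v - 1) \coth v = \tanh\frac{v}{2}.
\end{equation}
Since $r > 1$, the range $v \leq 1/r$ therefore contributes to \eqref{eqn:Mehler} an amount
\[\ll \frac{1}{\sqrt{\sinh\rho}} \int_0^{1/r} \frac{\mathrm{d}v}{\sqrt{v}} \ll \frac{1}{\sqrt{r \sinh\rho}}.\]
If $\rho \leq 1/r$, this range is the whole interval. Otherwise, there remains the interval $|u| \leq \rho - 1/r$. There $w \ll \sqrt{r/\sinh\rho}$ by \eqref{eqn:w}, and $w$ is monotone on each side of $0$. Both the supremum and the total variation of $cw$ on this interval are thus $O((1 + |k|) \sqrt{r/\sinh\rho})$. One integration by parts bounds the integral of $c(u) w(u) e^{-iru}$ over it by $O(1/r)$ times this quantity, as required.
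\end{proof}

\subsection{The Archimedean Integral}

\begin{corollary}
\label{cor:I}
Let $h$ be one of $m_{n,k}$, $m_{\Psi_{F,k}}$, or $h_{k,s}$ with $\Re(s) = \frac{1}{2}$. Then the integral $I_{j,k}(h)$ converges absolutely, and
\[I_{j,k}(h) \ll (1 + |k|)^2 \lambda_j^{-\frac{1}{2}}.\]
\end{corollary}

\begin{proof}
Applying Lemma \ref{lem:pointwise} to $m_{j,0}$ and $m_{j,k}$, we find that
\[\int_G |m_{j,0}(g) m_{j,k}(g) h(g)| \dd g \ll \frac{1 + |k|}{r_j} J, \qquad J \coloneqq \int_G \frac{|h(g)|}{\sinh\rho(g)} \dd g.\]
As $r_j \asymp \lambda_j^{1/2}$, it suffices to check that $J \ll 1 + |k|$.
\begin{itemize}
\item If $h = m_{n,k}$, then \eqref{eqn:polar} and Lemma \ref{lem:pointwise} give $J \ll (1 + |k|) \int_0^{\infty} (\sinh\rho)^{-1/2} \dd\rho \ll 1 + |k|$.
\item If $h = m_{\Psi_{F,k}}$, then $|h| \leq 1$, so the range $\rho \leq 1$ contributes at most $4\pi$ by \eqref{eqn:polar}. By the Cauchy--Schwarz inequality, \eqref{eqn:discrete}, and \eqref{eqn:polar}, the range $\rho > 1$ contributes $\ll (\int_1^{\infty} (\sinh\rho)^{-1} \dd\rho)^{1/2} \ll 1$.
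\item If $h = h_{k,s}$, then $|h| = |y|^{1/2}$, and \eqref{eqn:sinh} shows that $J$ is the absolute constant
\[2 \int_{\C} \frac{\mathrm{d}x \dd y}{|y|^{1/2} |z^2 + 1|}.\]
This is finite: the singularities along $\R$ and at $\pm i$ are locally integrable, and for $|z| \geq 2$ the integrand is $O(|z|^{-5/2} |\sin \arg z|^{-1/2})$. \qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{BHMWW24}

\bibitem[Bar47]{Bar47} V. Bargmann, \emph{Irreducible unitary representations of the Lorentz group}, Ann. of Math. (2) \textbf{48} (1947), 568--640.

\bibitem[BHMWW24]{BHMWW24} A. Bisain, P. Humphries, A. Mandelshtam, N. Walsh, and X. Wang, \emph{Subconvexity implies effective quantum unique ergodicity for Hecke--Maa\ss{} cusp forms on $\slzr$}, Essent. Number Theory \textbf{3} (2024), 101--144; arXiv:2402.14050.

\bibitem[BH08]{BH08} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. \textbf{144} (2008), 321--339.

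\bibitem[Bum97]{Bum97} D. Bump, \emph{Automorphic Forms and Representations}, Cambridge University Press, 1997.

\bibitem[Col85]{Col85} Y. Colin de Verdi\`{e}re, \emph{Ergodicit\'{e} et fonctions propres du laplacien}, Comm. Math. Phys. \textbf{102} (1985), 497--502.

\bibitem[CHH88]{CHH88} M. Cowling, U. Haagerup, and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[DFI02]{DFI02} W. Duke, J. B. Friedlander, and H. Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. \textbf{149} (2002), 489--577.

\bibitem[GHL94]{GHL94} D. Goldfeld, J. Hoffstein, and D. Lieman, \emph{An effective zero-free region}, Ann. of Math. (2) \textbf{140} (1994), 177--181.

\bibitem[Hu18]{Hu18} Y. Hu, \emph{Triple product formula and mass equidistribution on modular curves of level $N$}, Int. Math. Res. Not. IMRN (2018), 2899--2943.

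\bibitem[Hua26]{Hua26} B. Huang, \emph{Effective quantum unique ergodicity on the modular surface}, preprint (2026), arXiv:2612.22318.

\bibitem[Ich08]{Ich08} A. Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. \textbf{145} (2008), 281--307.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem[Jak97]{Jak97} D. Jakobson, \emph{Equidistribution of cusp forms on $\mathrm{PSL}_2(\Z) \backslash \mathrm{PSL}_2(\R)$}, Ann. Inst. Fourier \textbf{47} (1997), 967--984.

\bibitem[Koo75]{Koo75} T. Koornwinder, \emph{A new proof of a Paley--Wiener type theorem for the Jacobi transform}, Ark. Mat. \textbf{13} (1975), 145--159.

\bibitem[Lin06]{Lin06} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. (2) \textbf{163} (2006), 165--219.

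\bibitem[MV10]{MV10} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{111} (2010), 171--271.

\bibitem[Nel25]{Nel25} P. D. Nelson, \emph{Soft bounds for local triple products and the subconvexity-QUE implication for $\mathrm{GL}_2$}, preprint (2025), arXiv:2505.13256.

\bibitem[RS94]{RS94} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem[Shn74]{Shn74} A. I. Shnirelman, \emph{Ergodic properties of eigenfunctions}, Uspekhi Mat. Nauk \textbf{29} (1974), no.~6, 181--182.

\bibitem[Sou10]{Sou10} K. Soundararajan, \emph{Quantum unique ergodicity for $\SL_2(\Z) \backslash \Hb$}, Ann. of Math. (2) \textbf{172} (2010), 1529--1538.

\bibitem[Sze75]{Sze75} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

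\bibitem[Tho26]{Tho26} J. Thorner, \emph{Effective quantum unique ergodicity for $\mathrm{PSL}_2(\Z) \backslash \Hb$}, preprint (2026), Hexagon:2612.02139v1.

\bibitem[Wat08]{Wat08} T. C. Watson, \emph{Rankin triple products and quantum chaos}, Ph.D. thesis, Princeton University, 2002; arXiv:0810.0425.

\bibitem[Zel87]{Zel87} S. Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\bibitem[Zel91]{Zel91} S. Zelditch, \emph{Mean Lindel\"{o}f hypothesis and equidistribution of cusp forms and Eisenstein series}, J. Funct. Anal. \textbf{97} (1991), 1--49.

\bibitem[Zen26]{Zen26} P. Zenz, \emph{Effective quantum unique ergodicity for Hecke--Maass cusp forms}, preprint (2026), arXiv:2612.24668.

\end{thebibliography}

\end{document}
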